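\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\newcommand{\pdiv}{\mathscr{G}}
\newcommand{\hdiv}{\mathscr{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cris}{\mathrm{cris}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
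\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Frobenius twists and reductions of Hecke orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kisin, Lam, Shankar and Srinivasan showed that a Hecke orbit over a $p$-adic field has finite reduction if the reduction is supersingular or the monodromy is reductive, and deduced finiteness theorems for CM lifts. We give simpler proofs of these results. In each case we find one Frobenius twist which fixes the crystals of all the reductions in question. The theorem of Sen and Serre on the image of inertia is not used, and the results on CM lifts of abelian varieties need no $p$-adic Hodge theory.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be an abelian variety over $k=\overline{\F}_p$. If $B$ is ordinary, Serre--Tate theory lifts it to an abelian variety with complex multiplication (CM). Oort \cite{Oo92} discovered that in general there need not be a CM lift. The obstruction, developed by Chai, Conrad and Oort in \cite[Chapter 3]{CCO}, is a bound on the field of definition of $B[p^\infty]$. Kisin, Lam, Shankar and Srinivasan \cite{KLSS} then showed that CM lifts are rare. Our purpose is to give simpler proofs of their five theorems, which we state with the original numbering. The first two involve no polarizations.

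\begin{theorem}\label{thm:ss}
For each $g$, the $g$-dimensional supersingular abelian varieties over $k$ which have a CM lift fall into finitely many isomorphism classes.
\end{theorem}

\begin{theorem}\label{thm:K3}
For $p\geq 5$, the same is true of the supersingular $K3$ surfaces over $k$ which have a CM lift.
\end{theorem}

Let $\mathcal A_g$ be the moduli space of principally polarized abelian varieties of dimension $g$ over $k$. A \emph{central leaf} \cite{Oo04} is the locus in $\mathcal A_g$ on which the polarized $p$-divisible group has a given geometric isomorphism class. Each Newton stratum is a union of central leaves.

\begin{theorem}\label{thm:leaves}
Finitely many central leaves cover all the points of $\mathcal A_g$ which have a CM lift.
\end{theorem}

Now let $K$ be a finite extension of $\Q_p$. The \emph{Hecke orbit} of an abelian scheme or a $p$-divisible group over $\cO_K$ consists of the objects isogenous to it over $\cO_{\bar K}$. Its \emph{reduction} is the set of isomorphism classes of their special fibers over $k$.

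\begin{theorem}\label{thm:orbit}
The Hecke orbit of an abelian scheme over $\cO_K$ with supersingular special fiber has finite reduction.
\end{theorem}

\begin{theorem}\label{thm:semisimple}
The Hecke orbit of a $p$-divisible group $\pdiv$ over $\cO_K$ has finite reduction whenever $\Gal(\bar K/K)$ acts semisimply on $T_p\pdiv[1/p]$.
\end{theorem}

In \cite{KLSS} the last two theorems are proved by showing that the field generated by the torsion points has finite residue field, after a twist in the semisimple case. The first three are deduced from Theorem \ref{thm:semisimple}. Thus all five rest on the theorem of Sen \cite{Sen} and Serre \cite{Se79} that the image of inertia in a Hodge--Tate representation is open in its Zariski closure. Bhatnagar \cite{Bh} has recently obtained an analogue of Theorem \ref{thm:orbit} in equal characteristic, also by bounding the residue field.

We aim for less, namely a power $q$ of $p$ such that the $p$-divisible group $\hdiv$ of every reduction is isomorphic to its Frobenius twist $\hdiv^{(q)}$. This already implies finiteness. For a CM abelian variety, such an isomorphism comes from any power of Frobenius which fixes the CM type. This gives Theorems \ref{thm:ss} and \ref{thm:leaves} directly, without Hecke orbits, $p$-adic Hodge theory or the geometry of leaves. For a Hecke orbit, the isomorphism comes from any lift of a power of Frobenius which is \emph{central} in the Galois image. In the semisimple case such a lift exists because a reductive Lie algebra is the sum of its center and its derived algebra. In the supersingular case we keep the observation of \cite[Proposition 2.9]{KLSS} on the eigenvalues of the crystalline Frobenius. We combine it with a commutator argument, which leaves only characters to consider, and for these it is enough to take a logarithm. Reducing to the abelian case in this way is an idea of Bogomolov \cite{Bog}.

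\textbf{Outline of the paper:}
In \S\ref{sec:hecke} we prove two finiteness lemmas over $k$, and then Theorems \ref{thm:semisimple} and \ref{thm:orbit}. In \S\ref{sec:cm}, which uses only those two lemmas from \S\ref{sec:hecke}, we prove Theorems \ref{thm:ss} and \ref{thm:leaves}. In \S\ref{sec:K3} we treat $K3$ surfaces. There the integral comparison theorem of \cite{BMS} takes the place of the deformation theory in \cite[\S4]{KLSS}.

\section{Reductions of Hecke orbits}\label{sec:hecke}

\subsection{}
Write $W=W(k)$, and let $\Fr$ be its Frobenius. For $q=p^r$ with $r\geq1$, a superscript $(q)$ denotes base change along $\Fr^r$. By a \emph{crystal} we mean a finite free $W$-module $M$ with a $\Fr$-semilinear endomorphism $\varphi$ such that $p^2M\subset\varphi(M)$. The Dieudonn\'e module of a $p$-divisible group over $k$ is a crystal, and determines the group. The exponent $2$ is allowed for the sake of \S\ref{sec:K3}.

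We use two standard facts from Dieudonn\'e--Manin theory. A $\Fr^r$-semilinear bijection of a finite free $W$-module fixes some basis, and $1-\Phi$ is surjective for every isocrystal $(N,\Phi)$ over $k$. The following lemma is a variant of \cite[Lemma 2.5]{KLSS}. The local constancy in its proof goes back to Manin \cite{Ma}.

\begin{lemma}\label{lem:twist}
Given $h$ and $q$, there are only finitely many isomorphism classes of crystals $M$ of rank $h$ with $M\simeq M^{(q)}$.
\end{lemma}

\begin{proof}
An isomorphism $M^{(q)}\simeq M$ is a $\Fr^r$-semilinear bijection of $M$ commuting with $\varphi$. In a basis which it fixes, the matrix $b$ of $\varphi$ has entries in $W(\F_q)$, and so does $p^2b^{-1}$. Such matrices form a compact set. It therefore suffices to show that $b$ and $(1+y)b$ define isomorphic crystals for all small $y\in\Mat_h(W)$.

Put $\Phi(x)=b\Fr(x)b^{-1}$. The continuous $\Q_p$-linear endomorphism $1-\Phi$ of the Banach space $\Mat_h(W[1/p])$ is surjective, hence open. So there is $c\geq 0$ such that every $y\in p^n\Mat_h(W)$ equals $x-\Phi(x)$ for some $x\in p^{n-c}\Mat_h(W)$. If $n>c$, the change of basis $1+x$ replaces $(1+y)b$ by
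\[
(1+x)^{-1}(1+y)(1+x-y)\,b=(1+y')\,b,
\]
where $y'=(1+x)^{-1}y(x-y)$ lies in $p^{n+1}\Mat_h(W)$. Repeating this step, we obtain a convergent product of changes of basis which carries $(1+y)b$ to $b$.
\end{proof}

The passage to supersingular abelian varieties is a well known class number argument.

\begin{lemma}\label{lem:class}
Up to isomorphism, only finitely many supersingular abelian varieties over $k$ have a given $p$-divisible group.
\end{lemma}

\begin{proof}
Fix one of them, $B$, and put $R=\End(B)$ and $\hat R=R\otimes\hat\Z$. As $B$ is supersingular, $R\otimes\Z_\ell=\End(B[\ell^\infty])$ for every prime $\ell$, including $p$. For any other one, $B'$, choose an isogeny $f\colon B'\to B$ and isomorphisms $u_\ell\colon B[\ell^\infty]\to B'[\ell^\infty]$ for all $\ell$. Then $(fu_\ell)_\ell$ defines an element of
\[
(R\otimes\Q)^\times\backslash(\hat R\otimes\Q)^\times/\hat R^\times .
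\]
If $B'$ and $B''$ give the same element, some quasi-isogeny $B'\to B''$ is an isomorphism on every $\ell$-divisible group, and so is an isomorphism. The double coset space is finite, by the finiteness of the class number of an order in a semisimple $\Q$-algebra.
\end{proof}

\subsection{}
Let $K/\Q_p$ be finite, with absolute Galois group $G_K$ and inertia group $I_K$. Let $\pdiv$ be a $p$-divisible group over $\cO_K$, and let $\rho$ be the representation of $G_K$ on $V=T_p\pdiv[1/p]$. Denote by $\fh\subset\fg\subset\End(V)$ the Lie algebras of the $p$-adic Lie groups $\rho(I_K)\subset\rho(G_K)$, and by $\fz$ the center of $\fg$. Since $G_K/I_K$ is abelian,
\begin{equation}\label{eq:comm}
[\fg,\fg]\subset\fh .
\end{equation}
A finite extension of $K$ changes neither these Lie algebras nor the Hecke orbit. So we may assume that $\rho(G_K)\subset 1+2p\End(T_p\pdiv)$. Each $\rho(\gamma)$ is then the exponential of $\log\rho(\gamma)\in\fg$.

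We will use Tate's theorem \cite[Theorem 4]{Ta} that $T_p$ is a fully faithful functor from $p$-divisible groups over $\cO_K$ to $\Z_p[G_K]$-modules.

\begin{proposition}\label{prop:central}
If $\fg=\fh+\fz$, then the Hecke orbit of $\pdiv$ has finite reduction.
\end{proposition}

\begin{proof}
Let $\sigma_0\in G_K$ lift the Frobenius, and write $\log\rho(\sigma_0)=x+z$ with $x\in\fh$ and $z\in\fz$. For large $n$ we have $\exp(p^nx)=\rho(\tau)$ with $\tau\in I_K$. The element $\sigma=\tau^{-1}\sigma_0^{p^n}$ acts on $k$ as the $q$-th power map for some $q>1$, and $\rho(\sigma)=\exp(p^nz)$ commutes with $\rho(G_K)$.

A member $\pdiv'$ of the Hecke orbit is defined, and isogenous to $\pdiv$, over $\cO_L$ for some finite Galois extension $L/K$. Thus $T_p\pdiv'$ is a $G_L$-stable lattice in $V$. Let $\sigma\pdiv'$ be the base change of $\pdiv'$ along $\sigma\colon\cO_L\to\cO_L$. Applying $\sigma$ to torsion points gives a $\Z_p$-linear bijection $\sigma_*\colon T_p\pdiv'\to T_p(\sigma\pdiv')$. As $\rho(\sigma)$ is central,
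\[
\gamma\cdot\sigma_*(t)=\sigma_*(\sigma^{-1}\gamma\sigma\cdot t)=\sigma_*(\gamma\cdot t)
\qquad(\gamma\in G_L,\ t\in T_p\pdiv').
\]
By Tate's theorem $\pdiv'\simeq\sigma\pdiv'$. Hence the reduction $\hdiv$ of $\pdiv'$ satisfies $\hdiv\simeq\hdiv^{(q)}$. Since $q$ does not depend on $\pdiv'$, Lemma \ref{lem:twist} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semisimple}]
Semisimplicity passes to open subgroups of $G_K$, so $V$ is a faithful semisimple $\fg$-module. A Lie algebra with such a module is reductive \cite[I, \S6, no.~4]{Bou}, so $\fg=[\fg,\fg]+\fz$. Now apply \eqref{eq:comm} and Proposition \ref{prop:central}.
\end{proof}

\subsection{}\label{sub:hodge}
For the supersingular case we recall two basic facts, which also hold when $K$ is finite over $W[1/p]$. Let $C$ be the completion of $\bar K$, and let $\epsilon$ be the cyclotomic character.
\begin{enumerate}
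\item[(a)] For $n\neq0$, no nonzero vector of $C(n)$ is fixed by an open subgroup of $I_K$ \cite[\S3.3]{Ta}.
\item[(b)] Crystalline representations are Hodge--Tate, and are stable under sums, tensor products, duals and subquotients. On them $D_{\cris}$ is an exact, fully faithful tensor functor to weakly admissible filtered $\varphi$-modules, and the jumps of the filtration are the Hodge--Tate weights up to sign. The representation $V$ is crystalline, and $D_{\cris}(V^*)$ is the rational Dieudonn\'e module of the special fiber of $\pdiv$ \cite{Fo82,Fo94}.
\end{enumerate}
In particular, if the weights of a crystalline representation are all zero, then its filtration is trivial and, by weak admissibility, its slopes are all zero.

Let $S$ be a $\Q_p$-torus which splits over $K$, and let $\psi\colon G_K\to S(\Q_p)$ be crystalline in every representation of $S$. Each character $\chi$ of $S_K$ occurs in $U\otimes K$ for some representation $U$ of $S$. So the line $C(\chi\circ\psi)$ is a summand of $U\otimes C$, and is isomorphic to $C(n)$ for a unique integer $n=n(\chi)$. That is, for some $u_\chi\in C^\times$,
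\begin{equation}\label{eq:period}
\chi(\psi(\gamma))=\epsilon(\gamma)^{n(\chi)}\,\gamma(u_\chi)/u_\chi\qquad(\gamma\in G_K).
\end{equation}
The homomorphism $\chi\mapsto n(\chi)$ defines a cocharacter $\mu$ of $S_K$, the \emph{Hodge--Tate cocharacter} of $\psi$.

\begin{proposition}\label{prop:decent}
Let $\F_{p^r}$ be the residue field of $K$. Suppose that a positive power of the linear operator $\varphi^r$ on $D_{\cris}(V^*)$ is diagonalizable with eigenvalues in $p^{\Z}$. Then $\fg=\fh$.
\end{proposition}

\begin{proof}
Let $G$ be the Zariski closure of $\rho(G_K)$, let $S=G/[G,G]$, and let $\fl=\Lie G\supset\fg$. After enlarging $K$, we may assume that $G$ is connected and that the hypothesis holds for $\varphi^r$ itself. We will show that $\fh=\fl$.

\emph{Step 1: a representation $U$ of $G$ whose weights are all zero is trivial.}
As $U$ is obtained from $V$ by the operations in \ref{sub:hodge}(b), $\varphi^r$ is diagonalizable on $D_{\cris}(U)$ with eigenvalues in $p^{\Z}$. The slopes are zero, so $\varphi^r=1$. By Hilbert's Theorem 90, $D_{\cris}(U)$ has a basis fixed by $\varphi$. Hence $G_K$, and therefore $G$, acts trivially on $U$.

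It follows that $G$ has no nontrivial unipotent quotient, so $S$ is a torus. Enlarge $K$ to split $S$, and let $\mu$ be the Hodge--Tate cocharacter of the map $\psi\colon G_K\to S(\Q_p)$ induced by $\rho$. The conjugates of $\mu$ over $\Q_p$ generate a $\Q_p$-subtorus $S'$, and representations of $S/S'$ have weights zero. Thus $S'=S$, and the conjugates of $d\mu$ span $\Lie S\otimes\bar K$.

\emph{Step 2: $[\fl,\fl]\subset\fh$.}
This is Chevalley's argument. Let $\fa\subset\End(V)$ be a subspace with $[\fg,\fa]\subset\fh\subset\fa$. Exponentiating gives $(\Ad(x)-1)\fa\subset\fh$ for $x\in\rho(G_K)$. This condition on $x$ is Zariski closed, so it holds on $G$, and differentiating gives $[\fl,\fa]\subset\fh$. By \eqref{eq:comm} we may take $\fa=\fg$, and we get $[\fl,\fg]\subset\fh$. We may therefore take $\fa=\fl$, which gives the claim.

\emph{Step 3: a linear form $\lambda\colon\fl\to\Q_p$ which kills $\fh$ is zero.}
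By Step 2, $\lambda$ is a form on $\fl/[\fl,\fl]=\Lie S$. Write $\lambda=\sum c_i\,d\chi_i$, where the $\chi_i$ are characters of $S_K$ and $c_i\in K$. Put
\[
N=\lambda(d\mu)=\sum c_i\,n(\chi_i),\qquad a=\sum c_i\log u_{\chi_i},
\]
where $\log\colon C^\times\to C$ is the Galois equivariant logarithm with $\log p=0$. Taking logarithms in \eqref{eq:period}, we find
\[
0=\lambda(\log\rho(\gamma))=N\log\epsilon(\gamma)+\gamma(a)-a\qquad(\gamma\in I_K).
\]
If $N\neq0$, then for large $j$ the element $e=\exp(p^ja/N)$ satisfies $\gamma(e)=\epsilon(\gamma)^{-p^j}e$ on an open subgroup of $I_K$, contrary to \ref{sub:hodge}(a). So $\lambda$ kills $d\mu$. Being defined over $\Q_p$, it kills the conjugates of $d\mu$ as well, and $\lambda=0$ by Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Let $A$ be the abelian scheme. Some positive power of the Frobenius endomorphism of its special fiber is multiplication by a power of $p$. By Propositions \ref{prop:decent} and \ref{prop:central}, the Hecke orbit of $A[p^\infty]$ has finite reduction. So the reduction of the Hecke orbit of $A$ consists of supersingular abelian varieties with finitely many possible $p$-divisible groups. It is finite by Lemma \ref{lem:class}.
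\end{proof}

\section{CM lifts of abelian varieties}\label{sec:cm}

\subsection{}
An abelian variety $A$ of dimension $g$ has \emph{CM} if $\End(A)\otimes\Q$ contains a commutative semisimple algebra $F$ of dimension $2g$. A \emph{CM lift} of $B/k$ is an abelian scheme over a local domain of characteristic zero, whose special fiber is $B$ and whose geometric generic fiber has CM.

Recall that a CM abelian variety over an algebraically closed field of characteristic zero descends to $\overline{\Q}$ with its endomorphisms \cite{ShT}, and has good reduction at every finite place of $\overline{\Q}$ \cite{ST}. Given a CM lift, choose a valuation ring of the algebraic closure of the fraction field which dominates the base. An abelian scheme over a valuation ring is determined by its generic fiber. It follows that $B$ is the reduction of a CM abelian variety $A/\overline{\Q}$ at the induced place $v$ of $\overline{\Q}$, whose residue field is $k$. The same argument shows that nothing new appears over larger algebraically closed fields than $k$.

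The next proposition is the elementary first step of the main theorem of complex multiplication \cite{ShT}. It plays the role of the bounds of \cite{Oo92,CCO} mentioned in the introduction.

\begin{proposition}\label{prop:cm}
Let $m=\lcm(1,\dots,2g)$ and $q=p^m$. If $B/k$ has dimension $g$ and has a CM lift, then there is an isogeny $B\to B^{(q)}$ of degree prime to $p$.
\end{proposition}

\begin{proof}
Let $A$, $F$ and $v$ be as above. Choose $\sigma_0$ in the decomposition group of $v$ over $\Q$, inducing the $p$-th power map on $k$. It permutes the $2g$ homomorphisms $F\to\overline{\Q}$, so $\sigma=\sigma_0^m$ fixes each of them. Hence $F$ acts on $\Lie A$ and on $\Lie(\sigma A)$ through the same characters.

Fix an embedding $\overline{\Q}\subset\mathbb C$. The $F$-modules $H_1(A,\Q)$ and $H_1(\sigma A,\Q)$ are free of rank one, and their Hodge decompositions are determined by these characters. So every $F$-linear map between them is a morphism of Hodge structures, and comes from $\Hom(A,\sigma A)\otimes\Q$. Such maps are dense in the space of $F\otimes\Q_p$-linear maps $T_pA[1/p]\to T_p(\sigma A)[1/p]$. In this space, the maps which carry $T_pA$ onto $T_p(\sigma A)$ form an open set. It is not empty, since it contains the map $\sigma_*$ which applies $\sigma$ to torsion points.

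Thus some $f\in\Hom(A,\sigma A)\otimes\Q$ induces an isomorphism on $T_p$. A multiple of $f$ by an integer prime to $p$ is an isogeny of degree prime to $p$, and we reduce it at $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
If $B$ has dimension $g$ and has a CM lift, then $B[p^\infty]\simeq B[p^\infty]^{(q)}$ by Proposition \ref{prop:cm}. Lemma \ref{lem:twist} leaves finitely many possibilities for $B[p^\infty]$. When $B$ is supersingular, Lemma \ref{lem:class} then leaves finitely many for $B$.
\end{proof}

To deal with polarizations we need the following fact, which is known for Dieudonn\'e modules (see \cite{Oo04}).

\begin{lemma}\label{lem:forms}
Let $M$ be a crystal and $w$ an integer. The perfect symmetric (resp.\ alternating) forms on $M$ with $\langle\varphi x,\varphi y\rangle=p^w\Fr\langle x,y\rangle$ lie in finitely many orbits under $\Aut(M,\varphi)$.
\end{lemma}

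\begin{proof}
These forms make up a closed subset of a finitely generated $\Z_p$-module, so by compactness it is enough to see that the orbits are open. A form close to $\langle x,y\rangle$ can be written $\langle x,ay\rangle$ with $a\in1+4p\End(M,\varphi)$ self-adjoint. The binomial series gives a self-adjoint $u\in\Aut(M,\varphi)$ with $u^2=a$, and then $\langle x,ay\rangle=\langle ux,uy\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
We have just seen that finitely many $p$-divisible groups occur at the points with a CM lift. By Lemma \ref{lem:forms} with $w=1$, each of them has finitely many principal polarizations up to isomorphism.
\end{proof}

\section{CM lifts of $K3$ surfaces}\label{sec:K3}

\subsection{}\label{sub:K3}
Let $X$ be a $K3$ surface over $k$. Then $M=H^2_{\cris}(X/W)$ is a crystal of rank $22$, and the cup product is a perfect symmetric form as in Lemma \ref{lem:forms}, with $w=2$. A \emph{CM lift} of $X$ is a smooth proper lift $\cX$ over $\cO_K$, with $K$ finite over $W[1/p]$, whose generic fiber has a torus as its Mumford--Tate group. Let $S$ be the base change of this torus to $\Q_p$, and put $\Lambda=H^2_{\text{\'et}}(\cX_{\bar K},\Z_p)$. We use three general results.
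\begin{enumerate}
\item[(a)] After a finite extension of $K$, the group $G_K$ acts on $\Lambda$ through a homomorphism $\psi\colon G_K\to S(\Q_p)$ \cite{De,An}.
\item[(b)] The representation $\Lambda[1/p]$ is crystalline. Since the crystalline cohomology of $X$ is torsion free, the $G_K$-module $\Lambda$ determines $(M,\varphi)$ up to isomorphism \cite[Theorem 1.1]{BMS}.
\item[(c)] If $p\geq5$, a supersingular $K3$ surface over $k$ is determined by $(M,\varphi)$ and the cup product \cite{Og}. Here it does not matter whether supersingularity is defined by the slopes or by the Picard number \cite{MP}.
\end{enumerate}

\begin{proposition}\label{prop:K3}
Let $m=\lcm(1,\dots,22)$ and $q=p^m$. If $X$ has a CM lift, then $M\simeq M^{(q)}$.
\end{proposition}

\begin{proof}
Extend $\Fr$ to an automorphism $\sigma_0$ of $\bar K$, and by continuity to $C$. Enlarge $K$ so that \ref{sub:K3}(a) holds, and so that $K$ is the compositum of $W[1/p]$ with a finite Galois extension of $\Q_p$ which splits $S$. Then $\sigma_0$ preserves $K$. It permutes the characters of $S_K$ occurring in $\Lambda\otimes K$. There are at most $22$ of these and they generate the character group, so $\sigma=\sigma_0^m$ fixes every character of $S_K$.

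Put $\psi'(\gamma)=\psi(\sigma^{-1}\gamma\sigma)$. By transport of structure, $(\Lambda,\psi')$ is the Galois module attached to the lift $\sigma\cX$ of $X^{(q)}$. Replacing $\gamma$ by $\sigma^{-1}\gamma\sigma$ in \eqref{eq:period} and applying $\sigma$, we see that $\psi$ and $\psi'$ have the same Hodge--Tate cocharacter. The map $(\psi,\psi')$ is crystalline in a faithful representation of $S\times S$, hence in all of them. So $\psi'\psi^{-1}$ defines a crystalline action on $\Lambda[1/p]$ whose weights, and therefore slopes, are all zero. As $k$ is algebraically closed, this action is trivial. Thus $\psi'=\psi$, and \ref{sub:K3}(b) gives $M\simeq M^{(q)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Proposition \ref{prop:K3} and Lemmas \ref{lem:twist} and \ref{lem:forms} leave finitely many possibilities for $M$ with its cup product. The theorem follows from \ref{sub:K3}(c).
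\end{proof}

\end{document}
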